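\documentclass[runningheads]{llncs}
\usepackage{amsmath}
\newcommand{\BR}{\mathcal{B}}
\newcommand{\mmm}{m_{\mu\mu}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{A stronger limit on $B_s\to\tau^\pm\mu^\mp$ from opposite sign muon pairs at LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{$B_s\to\tau\mu$ from muon pairs}
\institute{}
\maketitle

\begin{abstract}
The $bs\tau\mu$ operators that give two leptons and a $b$-jet at LHC also induce
$B_s\to\tau\mu$. When the tau decays to a muon, this process populates the lower
sideband of the $B_s\to\mu^+\mu^-$ analysis, where LHCb has already fitted a
partially reconstructed component. We derive the spectrum and vertex geometry of
the cascade and reinterpret that fit with an analytic model of its response. We
obtain $\BR_R+0.058\,\BR_L<5.8\times10^{-6}$ at 95\% C.L., where $\BR_{R,L}$ are
the $B_s\to\tau^\pm\mu^\mp$ branching fractions for the two muon chiralities.
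This is seven times below the direct limit for right handed muons and four times
below it for unpolarized decays. There is no gain for purely left handed muons.
\keywords{Lepton flavor violation, Opposite-sign leptons, Rare $B$ decays}
\end{abstract}

\section{Motivation}
New physics that couples mainly to third generation leptons can induce
$b\to s\tau\mu$ through a small lepton mixing angle~\cite{CKMS}.
Kumar~\cite{Kumar}, following Ref.~\cite{CKK}, projected the LHC discovery reach
for such operators in the $\mu\tau+b$ and $\mu\mu+b$ channels, as a function of a
right handed lepton coupling $A_5$. The couplings were restricted by the LHCb
limit~\cite{direct}
\begin{equation}
\BR(B_s\to\tau^\pm\mu^\mp)<4.2\,(3.4)\times10^{-5}
\quad\mbox{at 95\% (90\%) C.L.},
\label{eq:direct}
\end{equation}
which uses $\tau\to3\pi\nu$ and is, to our knowledge, still the best on this
decay. Later searches for $B\to K\tau\mu$~\cite{BelleK},
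$B\to K^*\tau\mu$~\cite{Kstar} and $B_s\to\phi\tau\mu$~\cite{phi} have tightened
the constraints on vector operators, while Eq.~(\ref{eq:direct}) dominates for
scalar ones~\cite{BJPS}. High mass $\mu\tau$ production is less constraining for
this flavor combination~\cite{highpt}.

Here we show that muon pairs already recorded reach smaller right handed
couplings. The cascade $B_s\to\tau(\to\mu\nu\bar\nu)\mu$ has a dimuon mass endpoint
at 5.064~GeV, and the $B_s\to\mu^+\mu^-$ fit starts at 4.9~GeV. Only about one
decay in a thousand enters this window, but the fit is sensitive to branching
fractions of order $10^{-9}$.

The use of this sideband for a partially reconstructed decay was proposed for
$B_s\to\mu\mu\gamma$ by Dettori, Guadagnoli and Reboud~\cite{DGR}, and carried out
by LHCb~\cite{PRL,PRD}. Bounding tauonic $B$ decays with analyses designed for
other modes goes back at least to Ref.~\cite{GLN}. The energy spectra of polarized
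tau decays are standard~\cite{BHM}. Our contribution is the application to
$B_s\to\tau\mu$, including the effect of the tau flight and the response of the
fit. No simulation is used.

\section{Theoretical Framework}
We take $M=m_{B_s}=5.3669$~GeV, $m_\tau=1.7769$~GeV, $c\tau_\tau=87\,\mu$m and
$\BR_\mu=\BR(\tau\to\mu\nu\bar\nu)=0.1739$~\cite{PDG}. The muon mass is neglected
outside logarithms.

For any new physics, the $\tau^-\mu^+$ amplitude has the form
$\bar u_\tau(y_LP_L+y_RP_R)v_\mu$, and likewise for the other charges. The two
terms give opposite muon helicities and do not interfere. The charge summed
branching fraction is therefore $\BR_L+\BR_R$, where the label is the chirality of
the muon field. For example, the operators
\begin{equation}
(\bar s\gamma^\alpha P_Lb)\left[C\,\bar\mu\gamma_\alpha P_R\tau
+C'\,\bar\tau\gamma_\alpha P_R\mu\right]+{\rm h.c.}
\label{eq:op}
\end{equation}
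give, with $\bar C^2=|C|^2+|C'|^2$, $f_{B_s}=230.3$~MeV and $\tau_{B_s}=1.516$~ps,
\begin{equation}
\BR_R=\frac{\tau_{B_s}f_{B_s}^2m_\tau^2M}{64\pi}
\Big(1-\frac{m_\tau^2}{M^2}\Big)^2\bar C^2
=8.16\times10^{-3}\,(\bar C\,{\rm TeV}^2)^2 .
\label{eq:rate}
\end{equation}
We omit here the $B_s$ width difference, which changes $\bar C$ by about 3\% at
most. In the model of Ref.~\cite{Kumar}, with mixing angle $\theta$, one has
$C=C'=A_5\sin\theta\cos\theta$. Its other coupling $A_1$ contributes only to
$\BR_L$.

\subsubsection{Dimuon spectrum.}
Let $p_1$ be the prompt muon momentum, $p_2$ that of the muon from the tau, and
$X=p_\tau-p_2$ that of the neutrino pair. Define
\begin{equation}
x=\frac{p_1\cdot p_2}{p_1\cdot p_\tau}=\frac{\mmm^2}{M^2-m_\tau^2},
\qquad v=\frac{X^2}{m_\tau^2}.
\end{equation}
In the tau rest frame $E_2=m_\tau(1-v)/2$ and $x=(1-v)(1-\cos\theta_{12})/2$.
Phase space is thus uniform on the triangle $x,v\ge0$, $x+v\le1$.

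The tau line is $\bar u_\nu\gamma^\alpha P_L(\gamma\cdot p_\tau+m_\tau)P_{L,R}v(p_1)$.
Squaring gives the usual $V-A$ form $(a\cdot p_{\bar\nu})(p_2\cdot p_\nu)$, with
\begin{equation}
a_L=\frac{m_\tau^2\,p_1}{p_1\cdot p_\tau},\qquad a_R=2p_\tau-a_L .
\end{equation}
Integration over the neutrinos turns this into a multiple of
$X^2(a\cdot p_2)+2(X\cdot p_2)(a\cdot X)$. In units of $m_\tau^2$ we have
$2X\cdot p_2=1-v$, $a_L\cdot p_2=x$, $a_R\cdot p_2=1-v-x$ and
$a\cdot X=1-a\cdot p_2$. The normalized densities are
\begin{equation}
\rho_R=4\,[\,x+2v(1-v-x)\,],\qquad \rho_L=4\,[\,vx+(1-v)(1-x)\,].
\label{eq:rho}
\end{equation}
Integrating over $v$ recovers the known spectra $\frac43(1-x^3)$ and
$2(1-x)^2(1+2x)$. The fractions with $x>1-\delta$ are
\begin{equation}
F_R=2\delta^2-\tfrac43\delta^3+\tfrac13\delta^4,\qquad F_L=2\delta^3-\delta^4 .
\label{eq:F}
\end{equation}
The cut $\mmm>m_0=4.9$~GeV corresponds to $\delta_0=0.0638$, so that
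\begin{equation}
\BR_\mu F_R=1.357\times10^{-3},\qquad \BR_\mu F_L=8.75\times10^{-5}.
\label{eq:Fnum}
\end{equation}

\subsubsection{Vertex geometry.}
The selection requires the two muons to form a vertex and to point back to the
collision. The neutrinos and the tau flight disturb both conditions. To quantify
this, decompose $X$ along $p_1$, $p_2$ and a part $X_\perp$ orthogonal to both. In
the dimuon rest frame its three-momentum has $K^2=K_\parallel^2+X_\perp^2$, with
\begin{equation}
K_\parallel=q-\frac{\mmm(1-x)}{2x},\quad
X_\perp^2=m_\tau^2\,\frac{1-v-x}{x},\quad
q=\frac{m_\tau^2(1-v)}{2\mmm}.
\end{equation}
Here $K_\parallel$ is measured along $\mathbf p_1$, and $q$ is the contribution of
the $p_1$ term.

Let $T$ denote components transverse to the laboratory direction of the dimuon, and
$\xi_a$ the longitudinal momentum of $a$ divided by that of the dimuon. For a large
boost, the second muon misses the $B_s$ vertex by
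$(t_\tau/m_\tau)(\mathbf X_T-\xi_X\mathbf p_{2T}/\xi_2)$, where $t_\tau$ is the
proper decay time. Taking the dimuon line to be the momentum weighted mean of the
two tracks, its impact parameter is
\begin{equation}
\mathbf d=\frac{t_B}{M}\,\mathbf X_T+\frac{t_\tau}{m_\tau}\,\mathbf Y,
\qquad \mathbf Y=\xi_2\mathbf X_T-\xi_X\mathbf p_{2T}.
\end{equation}
Let $\vartheta$ be the polar angle of $\mathbf p_1$ in the dimuon frame, so that
$\xi_2=(1-\cos\vartheta)/2$. Let $X_e$ and $X_n$ be the components of $X_\perp$ in
and normal to the plane of the tracks. Then
\[
\mathbf X_T=(K_\parallel\sin\vartheta+X_e\cos\vartheta,\;X_n),\qquad
\mathbf Y=(q\sin\vartheta-\xi_2X_e,\;\xi_2X_n).
\]
Averaging over isotropic orientations and exponential decay times gives
\begin{equation}
\av{d^2}=\frac{4\tau_B^2}{3M^2}
\Big\langle K^2+\zeta\big(K_\parallel q+\tfrac12X_\perp^2\big)
+\zeta^2\big(q^2+\tfrac12X_\perp^2\big)\Big\rangle ,
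\quad \zeta=\frac{\tau_\tau M}{\tau_Bm_\tau}.
\label{eq:d2}
\end{equation}
The lifetime $\tau_B=1.62$~ps assumed in Ref.~\cite{PRL} gives $\zeta=0.54$.

The region $x>1-\delta_0$ is a small triangle. We average over it with weight
$\rho_R$ at its three edge midpoints, a rule exact for quadratic integrands. In
GeV$^2$,
\[
\av{K^2}=0.113,\quad\av{K_\parallel q}=0.063,\quad
\av{q^2}=0.097,\quad\av{X_\perp^2}=0.070 .
\]
The bracket in Eq.~(\ref{eq:d2}) is then $0.205$~GeV$^2$, and slightly less for
$\rho_L$.

For $B_s\to\mu\mu\gamma$ only the term $K^2=k^2/(1-2k/M)$ is present, where
$k<0.447$~GeV is the photon energy in the $B_s$ frame. LHCb simulates this decay
following Ref.~\cite{MN}. Neglecting the small dipole term, the spectrum is
\begin{equation}
\frac{d\Gamma}{dk}\propto k^3\Big(1-\frac{2k}{M}\Big)
\Big[\frac{0.28^2}{(k+0.04)^2}+\frac{0.26^2}{(k+0.30)^2}\Big],
\label{eq:MN}
\end{equation}
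with $k$ in GeV, and gives $\av{K^2}=0.124$~GeV$^2$. Hence
\begin{equation}
\av{d^2}_{\tau\mu}\simeq1.65\,\av{d^2}_{\mu\mu\gamma}.
\label{eq:ratio}
\end{equation}
Finally, the two tracks miss each other by $d_{12}=t_\tau X_n/m_\tau$, so
\begin{equation}
\av{d_{12}^2}=\tau_\tau^2\av{X_\perp^2}/m_\tau^2=(13\,\mu{\rm m})^2 .
\label{eq:doca}
\end{equation}
This is well below the tau decay length, because near the endpoint the muon follows
the tau. The cascade therefore looks much like $B_s\to\mu\mu\gamma$ with the photon
lost.

\section{Results}
We use the following results of the 9~fb$^{-1}$ LHCb analysis~\cite{PRL,PRD}. It
fits $\mmm$ between 4.9 and 6.0~GeV in categories of a classifier output, BDT $>0.25$.
\begin{itemize}
\item With the photon not reconstructed and $\mmm>4.9$~GeV,
\begin{equation}
\hat\BR(B_s\to\mu\mu\gamma)=(-2.5\pm1.4\pm0.8)\times10^{-9}.
\label{eq:data}
\end{equation}
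The 95\% CL$_s$ upper limit is $2.0\times10^{-9}$.
\item The single event sensitivities are $3.51\times10^{-11}$ for $B_s\to\mu\mu$
and $4.57\times10^{-11}$ for $B_s\to\mu\mu\gamma$. In events, the errors of
Eq.~(\ref{eq:data}) are $\sigma_{\rm stat}=30.6$ and $\sigma_{\rm syst}=17.5$,
with total $\sigma=35.3$.
\item The expected partially reconstructed backgrounds are $161\pm6$ events from
$B^0\to\pi\mu\nu$, $31\pm3$ from $B_s\to K\mu\nu$, $53\pm4$ from $B\to\pi\mu\mu$,
$7\pm3$ from $\Lambda_b$ and $28\pm1$ from $B_c$ decays. Adding the errors linearly
gives $280\pm17$.
\end{itemize}
A $\tau\mu$ signal raises the mean of the estimator (\ref{eq:data}) by
\begin{equation}
\Delta\hat\BR=\eta\,\BR_\mu\,(R_RF_R\BR_R+R_LF_L\BR_L).
\label{eq:shift}
\end{equation}
Here $\eta$ is the efficiency relative to $\mu\mu\gamma$, and $R_{R,L}$ is the
number of events that the fit assigns to $\mu\mu\gamma$ per selected cascade. We
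drop three other positive contributions: standard model $\mu\mu\gamma$,
$B^0\to\tau\mu$, and $\tau\to\pi\nu$ with a misidentified pion. The values of
$\eta$ and $R$ require a model of the analysis, which we now specify.

\subsubsection{Efficiency.}
We include four effects.
\begin{enumerate}
\item \emph{Pointing.} Relative to $B_s\to\mu\mu$, the $\mu\mu\gamma$ efficiency is
$3.51/4.57=0.768$. We attribute the whole loss to pointing and assume that it is
proportional to $\av{d^2}$, as it is for small offsets. Eq.~(\ref{eq:ratio}) then
gives the factor $(1-1.65\times0.232)/0.768=0.80$.
\item \emph{Vertex quality.} A shift $\pm d_{12}$ of random sign multiplies a
Gaussian density of width $\sigma_{12}$ at the point $y$ by
$e^{-d_{12}^2/2\sigma_{12}^2}\cosh(yd_{12}/\sigma_{12}^2)$. By Jensen's inequality,
any selection on $y$ keeps at least a fraction
$\exp(-\av{d_{12}^2}/2\sigma_{12}^2)$ of its efficiency. The track resolution
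$(15+29\,{\rm GeV}/p_T)\,\mu$m~\cite{PRD} implies $\sigma_{12}\simeq35\,\mu$m at
$p_T=3$~GeV. We take $30\,\mu$m, which gives 0.91.
\item \emph{Radiation.} In the soft photon approximation, a fractional loss $z$ of
$\mmm^2$ has density $\beta z^{\beta-1}$. The two decays together give
$\beta=\frac{2\alpha}{\pi}[\ln\frac{M^2-m_\tau^2}{m_\mu^2}-2]=0.027$. A fraction
$F\propto\delta^n$ is multiplied by
$\delta^\beta\,\Gamma(1+\beta)\,n!/\Gamma(n+1+\beta)$, which is 0.89 for $n=2$ and
0.88 for $n=3$. We use 0.88.
\item \emph{Lifetime.} The least favorable mixture of $B_s$ mass eigenstates
raises the extracted branching fraction by 10.9\%~\cite{PRL}. This gives 0.90.
\end{enumerate}
Rounding the product down, we use $\eta=0.57$. The 22~MeV mass resolution slightly
increases the yield, since $F$ is convex, and we ignore it.

\subsubsection{Response of the fit.}
Let $t=(M^2-\mmm^2)/(M^2-m_0^2)$. The cascade occupies $0.659<t<1$, with normalized
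shapes $f_{R,L}$ fixed by Eq.~(\ref{eq:F}). We omit $-0.1<t<0.3$, which is absorbed
by the two freely floating peaks. The upper sideband $-1.5<t<-0.1$ constrains the
combinatorial background. On $0.3<t<1$ we model the $\mu\mu\gamma$ shape and the
density of physical background events by
\begin{equation}
g=2t,\qquad b=1125\,(t-0.2)^2+424\,(t-0.5)_++14+2.4/t .
\label{eq:templates}
\end{equation}
The four terms of $b$ have the following origin.
\begin{itemize}
\item The 192 $h\mu\nu$ events rise quadratically from their endpoint, since both
the squared amplitude and the width of the Dalitz plot vanish linearly there.
\item The 53 $\pi\mu\mu$ events follow $p_\pi^3/(E_\pi+m_{B^*}-m_B)^2$, which is
nearly linear above their threshold at $t=0.5$.
\item The 35 $\Lambda_b$ and $B_c$ events are spread over the whole fit range.
\item The 88 fitted $B_s\to\mu\mu$ events have a radiative tail of about $0.03/t$ each.
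\end{itemize}
The spectrum (\ref{eq:MN}) grows roughly as $t^{1.3}$. We have flattened $g$, but
not $b$, to allow for the falling efficiency. This choice lowers $R$.

We assume that category $i$ contains the same fraction $\gamma_i$ of $f$, $g$ and
$b$. It also contains a flat combinatorial density $c_i$, whose normalization and
slope float in the fit. We leave the $c_i$ arbitrary.

In the asymptotic approximation, the fitted $\mu\mu\gamma$ yield is linear in the
data. It is $\sigma^2$ times the score for that yield, with the scores of the other
parameters projected out. An event at $t$ thus contributes $\sigma^2w_i(t)$, where
\begin{equation}
w_i=\frac{\gamma_i(g-\kappa b)-a_i-s_i(t+0.8)}{\gamma_ib+c_i},\qquad
\sigma^{-2}=\sum_i\gamma_i\!\int\! w_i\,g\,dt .
\end{equation}
The coefficients $\kappa$, $a_i$ and $s_i$ belong to the normalization of $b$ and to
the combinatorial normalization and slope. We assume $w_i\ge0$ in the lower
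sideband, so that an extra event there does not lower the fitted yield. The total
response is then an average, with non-negative weights, of the ratios
\begin{equation}
R[w_i]=\int w_if\,dt\Big/\int w_i\,g\,dt .
\end{equation}
We bound these in three steps, using the bins of Table~\ref{tab:1}.

\begin{table}[t]
\centering
\caption{\label{tab:1}Bins of width 0.1 in $t$. The rows $g$, $f_R$ and $f_L$ are
bin contents. The other rows are values at the bin center, with
$\kappa=0.86\times10^{-3}$.}
\begin{tabular}{|l|c|c|c|c|c|c|c|}
\hline
$t$ &0.35&0.45&0.55&0.65&0.75&0.85&0.95\\
\hline
$g$ &0.07&0.09&0.11&0.13&0.15&0.17&0.19\\
$f_R$ &0&0&0&0.015&0.161&0.330&0.494\\
$f_L$ &0&0&0&0.002&0.071&0.284&0.643\\
\hline
$b$ &46.2&89.6&177&309&464&641&840\\
$10^3(g-\kappa b)/b$ &14.30&9.18&5.34&3.35&2.38&1.79&1.40\\
$10^3(g-\kappa b)/(b+750)$ &0.829&0.980&1.022&0.976&0.908&0.826&0.741\\
\hline
\end{tabular}
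\end{table}

First, let $\sigma_b=17/280$ be the relative width of the constraint on $b$. The
constraint adds $\kappa^2\sigma^4/\sigma_b^2$ to the variance of the yield. The
remaining Poisson part is the variance of an estimator that is unbiased when $b$ is
known, so it is at least $\sigma_{\rm stat}^2$. Therefore
\[
\kappa\le\sigma_b\,\sigma_{\rm syst}/\sigma^2<0.86\times10^{-3}.
\]
The ratio $R[g/b-\kappa]$ decreases with $\kappa$. At this largest value it is
$1.72/3.78=0.455$ for $f_R$ and $1.59/3.78=0.42$ for $f_L$.

Second, the projection makes the weights orthogonal to changes of the combinatorial
normalization and slope, that is, to $1$ and $t+0.8$ over both sidebands. The lower
sideband contributes non-negatively to both conditions. The upper one is centered on
$t=-0.8$ and contributes negative multiples of $a_i$ and $s_i$. Hence
$a_i,s_i\ge0$. For a slope shared among categories the second condition is summed
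over $i$, and the $s_i$ have a common sign, so the same conclusion holds. For $f_R$
($f_L$), the table gives
\[
R[1/b]=0.34\;(0.31),\qquad R[(t+0.8)/b]=0.43\;(0.40).
\]
These lie below the ratios of the first step, so subtracting these functions can
only raise $R$. The ratios of the first step therefore bound $R[u_i]$ from below,
where $u_i=g/b-\kappa-[a_i+s_i(t+0.8)]/(\gamma_ib)$.

Third, $w_i=u_i\varphi_i$ with $\varphi_i=\gamma_ib/(\gamma_ib+c_i)$. Both
$\varphi_i$ and $f/g$ are non-decreasing in $t$. Chebyshev's inequality for the
probability measure proportional to $u_ig$ gives
\[
R[w_i]=\av{\varphi_if/g}/\av{\varphi_i}\ge\av{f/g}=R[u_i].
\]
Within the model, and for any combinatorial levels $c_i$, we conclude that
\begin{equation}
R_R\ge0.45,\qquad R_L\ge0.41 .
\label{eq:R}
\end{equation}

The minimum corresponds to no combinatorial background at all. As a check, take one
category with a known level $c$. The published
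$\sigma_{\rm stat}^{-2}=\int g^2/(b+c)\,dt$ requires $c\simeq750$. The constraint on
$b$ then yields $\sigma_{\rm syst}\simeq17$, close to the published 17.5. The last
row of Table~\ref{tab:1} gives $R_R\simeq1.0$ for this calibrated case. We treat that
value as an estimate and base the limit on Eq.~(\ref{eq:R}).

\subsubsection{Limit.}
For a Gaussian estimator, the CL$_s$ limit~\cite{Read} $\Delta$ on the shift, in
units of $10^{-9}$, solves
\[
\Phi\big((-2.5-\Delta)/1.61\big)=(1-{\rm C.L.})\,\Phi(-2.5/1.61),
\]
where $\Phi$ is the normal distribution function. This gives $\Delta=1.93$ at 95\%
and $1.55$ at 90\% C.L. The first value agrees with the published 2.0, which we use.
A signal at the limit would increase the variance by less than 2\%. Combining
Eqs.~(\ref{eq:Fnum}), (\ref{eq:shift}) and (\ref{eq:R}), we find
\begin{equation}
\boxed{\;\BR_R+0.058\,\BR_L<5.8\,(4.5)\times10^{-6}
\quad\mbox{at 95\% (90\%) C.L.}\;}
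\label{eq:main}
\end{equation}
For unpolarized decays, such as those from a purely vector, axial, scalar or
pseudoscalar lepton current, this means
$\BR(B_s\to\tau^\pm\mu^\mp)<1.1\times10^{-5}$ at 95\% C.L. It improves on
Eq.~(\ref{eq:direct}) whenever the right handed fraction exceeds 9\%.

The calibrated response would give $\BR_R<2.6\times10^{-6}$. The data contain a
$1.6\sigma$ deficit, and without it Eq.~(\ref{eq:main}) would read
$9.1\times10^{-6}$. The limit on $\BR_R$ scales as $1/(\eta R_R)$. We used
$\eta R_R=0.26$, and any value above 0.035 improves on the direct search.

One effect outside the model is a softer BDT distribution for the cascade. The
purest category holds 32\% of the $B^0\to\pi^0\mu\mu$ events, against about 40\% of
two-body decays~\cite{PRD}. Scaling this difference with Eq.~(\ref{eq:ratio})
suggests a further loss of about 20\% in that category. This is small compared with
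the factor 2.2 between the adopted and calibrated responses.

\subsubsection{Effective couplings.}
For scalar operators with right handed muons, Eq.~(\ref{eq:main}) tightens the bound
on the coefficient by a factor 2.7. For the vector operators (\ref{eq:op}), the
coefficients of Ref.~\cite{BJPS} give
\[
\BR_R\simeq\BR(B\to K\tau\mu)\simeq0.6\,\BR(B\to K^*\tau\mu)
\simeq0.6\,\BR(B_s\to\phi\tau\mu).
\]
Table~\ref{tab:2} compares the resulting bounds. The best limits on a single charge
combination, $0.59\times10^{-5}$ for $K$~\cite{BelleK} and $0.82\times10^{-5}$ for
$K^*$~\cite{Kstar}, are also weaker than ours after conversion. For these operators
the gain over the semileptonic modes is modest, and with the adopted response it
relies on the observed deficit.

\begin{table}[t]
\centering
\caption{\label{tab:2}Limits at 90\% C.L. on the operators (\ref{eq:op}), summed over
charges. The $\phi$ limit is read as a charge sum, which is its stronger
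interpretation.}
\begin{tabular}{|l|c|c|c|}
\hline
Channel & Limit & Implied $\BR_R$ & $\bar C$ (TeV$^{-2}$)\\
\hline
$B_s\to\tau\mu$, direct~\cite{direct} &$3.4\times10^{-5}$&$3.4\times10^{-5}$&0.065\\
$B\to K\tau\mu$~\cite{BelleK,BJPS} &$3.1\times10^{-5}$&$3.1\times10^{-5}$&0.062\\
$B\to K^*\tau\mu$~\cite{Kstar,BJPS} &$1.8\times10^{-5}$&$1.1\times10^{-5}$&0.036\\
$B_s\to\phi\tau\mu$~\cite{phi} &$1.0\times10^{-5}$&$6\times10^{-6}$&0.027\\
\hline
This work, Eq.~(\ref{eq:main}) &--&$4.5\times10^{-6}$&0.023\\
Estimate with $R_R=1$ &--&$2.0\times10^{-6}$&0.016\\
\hline
\end{tabular}
\end{table}

In the model of Ref.~\cite{Kumar}, Eqs.~(\ref{eq:rate}) and (\ref{eq:main}) give, for
any $A_1$,
\begin{equation}
|A_5\sin\theta\cos\theta|<0.019~{\rm TeV}^{-2}\quad\mbox{at 95\% C.L.}
\end{equation}
At $\theta=0.02$ this is $|A_5|<0.95$~TeV$^{-2}$. The best fit value
$A_5=2.3$~TeV$^{-2}$ quoted there gives $\BR_R=3.5\times10^{-5}$. That contribution
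alone passes Eq.~(\ref{eq:direct}) at 95\% C.L., but it exceeds our limit sixfold.
The $A_5$ part of direct $\mu\tau+b$ production is proportional to $\bar C^2$, so its
largest allowed cross section is seven times smaller than Eq.~(\ref{eq:direct})
permits.

\section{Conclusion}
The lower sideband of $B_s\to\mu^+\mu^-$ is sensitive to $B_s\to\tau\mu$. The
published LHCb fit implies $\BR_R<5.8\times10^{-6}$, seven times below the direct
limit, and excludes the best fit value of $A_5$ that motivated the search for two
leptons and a $b$-jet. The result is a reinterpretation. It depends on the stated
efficiency and template model, which we could not test with a detector simulation,
and it does not improve the limit for purely left handed muons.

The experiments can remove this model dependence by adding the spectra (\ref{eq:rho})
to their fits. The LHCb Run~3 analysis~\cite{Run3} reports no $\mu\mu\gamma$
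measurement to reinterpret, but it has 2.3 times the signal yield of the sample used
here. By Eq.~(\ref{eq:F}), lowering the fit boundary to 4.7~GeV would also multiply
the right and left handed fractions in the window by 4.5 and 10.

\end{document}
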